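\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\NNN}{\mathcal{N}}
\newenvironment{stmt}[1]
  {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{Good divisors on Fano varieties of coindex 3\\
without subadjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
By a \emph{log-Fano variety} we mean a normal projective variety $X$ with
log-terminal singularities and ample $-K_X$. Its \emph{index} is the largest
rational number $r$ such that $-K_X\equiv rH$ for an ample Cartier divisor $H$,
and this $H$ is the \emph{fundamental divisor}. A reduced irreducible member of
$|H|$ whose singularities are no worse than those of $X$ is known as a
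\emph{good divisor}.

Shokurov \cite{Sh} found good divisors on non-singular Fano threefolds.
Kawamata's technique was brought to the problem by Reid \cite{Re}, and was then
used by Wilson \cite{Wi} for fourfolds and by Alexeev \cite{Al} for
$r>\dim X-2$. Prokhorov \cite{Pr} showed that on a non-singular Fano fivefold of
index 3 the system $|H|$ has a member with canonical Gorenstein singularities.
His proof uses the minimal model program for threefolds and several
classification theorems.

The shortest earlier proofs known to us are those of Mella \cite{Me} and Ambro
\cite{Am}. They work in every dimension, and they go on to obtain a non-singular
member, which we do not reprove. Both authors take a minimal log canonical
center in the base locus, make it a log Fano pair by Kawamata's subadjunction
theorem, and apply a non-vanishing theorem for such pairs. The deep step is
subadjunction. It rests on the positivity of the moduli part in a canonical
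bundle formula, which comes from moduli of pointed curves in codimension two
\cite{Ka2} and from variations of Hodge structure in general \cite{Ka3}.

Here we give a proof that needs no subadjunction theorem, no non-vanishing
theorem for pairs, no minimal model program and no classification. Its tools are
resolution of singularities, Serre duality and Kawamata--Viehweg vanishing.
For $n=5$ the following statement is the main theorem of \cite{Pr}.

\begin{stmt}{Theorem 1}
Let $H$ be the fundamental divisor of a non-singular Fano variety $X$ of
dimension $n\ge4$ and index $n-2$. Then $|H|\ne\emptyset$, and its general member
is reduced and irreducible and has canonical Gorenstein singularities.
\end{stmt}

The idea is as follows. If the theorem fails, Kawamata's technique gives a
subvariety $W\subset\Bs|H|$ on which Kodaira vanishing holds. One finite
difference of its Hilbert polynomial shows that $W$ has codimension at most two
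and that a small twist of $\omega_W$ has too many sections. In codimension one
such a section would move a fixed divisor. In codimension two a general member of
$|H|$ has nodes along $W$, and the discriminant of these nodes leaves room for
only one section.

A change in the last step gives the second theorem stated in \cite{Pr}, without
the flip conjectures assumed there. This result, too, is contained in
\cite{Am}, \cite{Me}.

\begin{stmt}{Theorem 2}
Let $H$ be the fundamental divisor of a log-Fano variety of dimension $n$ and
index $n-2$. If $|H|$ is non-empty and without fixed components, then its general
member is reduced and irreducible and has log-terminal singularities.
\end{stmt}

\noindent\textbf{Remark.}
Sections 1 and 2 consist of known arguments, written out for completeness.
The perturbation in Lemma 2.2 is the one used in \cite{Re}, \cite{Al}, \cite{Pr},
and the proof that $W$ is normal is Kawamata's \cite{Ka1}. The splitting that
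gives Kodaira vanishing on $W$ is of the kind used by Kov\'acs \cite{Kv}; see
also \cite[\S 11]{Fu}. Hilbert polynomials of centers appear in
\cite{Al}, \cite{Pr}, \cite{Me}, \cite{Am}, and the nodes were observed in
\cite[Lemma 2.4]{Pr}. What we add is the reduction to sections of $\omega_W$ in
Proposition 3.1 and the two elementary bounds of Section 4, which together take
the place of subadjunction and non-vanishing.

\subsection*{Notations and conventions:}
\begin{itemize}
\item[] $\Bs|H|$: the base locus of $|H|$;
\item[] $\sim$, $\equiv$: linear and numerical equivalence;
\item[] $\III_W$, $\omega_W$: the ideal sheaf and the dualizing sheaf of a
subvariety $W$;
\item[] $\mathcal F(t)$: the twist $\mathcal F\otimes\OOO(tH)$ by an integer $t$.
\end{itemize}
We work over $\CC$. Our terminology for singularities of pairs is that of
\cite{Ko}.

\section*{1. Preliminary results}
We use Kawamata--Viehweg vanishing in the following standard forms.

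\begin{stmt}{1.1. Theorem \cite[\S 1-2]{KMM}, \cite[\S 4.3]{La}}
Let $g:Y\to Z$ be a surjective morphism of projective varieties, with $Y$
non-singular.
\begin{itemize}
\item[(i)] Let $M\equiv K_Y+\Delta+N$ be a Cartier divisor, where $N$ is a nef
and big $\QQ$-divisor and the $\QQ$-divisor $\Delta$ has simple normal crossing
support and coefficients in $[0,1)$. Then $H^i(Y,M)=0$ and $R^ig_*\OOO_Y(M)=0$
for $i>0$.
\item[(ii)] If $T$ is an ample Cartier divisor on $Z$, then $H^i(Y,-g^*T)=0$ for
$i<\dim Z$.
\item[(iii)] If $Z$ is log-terminal, $M$ is Cartier and $M-K_Z$ is ample, then
$H^i(Z,M)=0$ for $i>0$.
\end{itemize}
\end{stmt}

\begin{stmt}{1.2. Lemma}
Let $H$ be an ample Cartier divisor on a projective variety $V$ of dimension $m$,
and let $p(t)=\chi(\OOO_V(t))$. Then
\[
H^m\cdot V=\sum_{k=0}^m(-1)^k\binom mk\,p(1-k).
\]
\end{stmt}
\begin{proof}
The sum is the $m$-th finite difference of $p$, so it equals $m!$ times the
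leading coefficient.
\end{proof}

\begin{stmt}{1.3. Corollary (cf. \cite{Al})}
In the situation of Theorem 1 we have $K_X\sim(2-n)H$ and
$h^0(X,H)=n+H^n/2>1$.
\end{stmt}
\begin{proof}
The divisor $T=K_X+(n-2)H$ is numerically trivial. By 1.1(iii),
$h^0(T)=\chi(T)=\chi(\OOO_X)=1$, so $T\sim0$. For $V=X$ the same vanishing gives
$p(1)=h^0(X,H)$, $p(0)=1$ and $p(-1)=\dots=p(3-n)=0$. Serre duality gives
$p(2-n-t)=(-1)^np(t)$. Thus Lemma 1.2 reads $H^n=2h^0(X,H)-2n$.
\end{proof}

\section*{2. Kawamata's technique}
In Sections 2 and 3, $X$ is a log-Fano variety of dimension $n$ with
$-K_X\equiv(n-2)H$, where $H$ is ample and Cartier and $|H|\ne\emptyset$.
By a sequence of blow-ups we obtain a resolution $f:Y\to X$ and a simple normal
crossing divisor $\sum E_i$, containing the exceptional locus, such that:
\begin{itemize}
\item[1)] $K_Y=f^*K_X+\sum a_iE_i$, where $a_i>-1$, and $a_i=0$ unless $E_i$ is
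exceptional;
\item[2)] $f^*|H|=|L|+\sum r_iE_i$, where $|L|$ is free and the $r_i$ are
non-negative integers;
\item[3)] $f^*H-\sum p_iE_i$ is ample for some rational $p_i>0$.
\end{itemize}
Since ampleness is an open condition, we may take the ratios $p_i/r_i$ with
$r_i\ne0$ to be distinct. Let $D\in|H|$ be general and write
$f^*D=L+\sum r_iE_i$. By Bertini's theorem $L$ is non-singular and $L+\sum E_i$
has simple normal crossings. We have
\[
K_Y+L=f^*(K_X+D)+\sum(a_i-r_i)E_i. \tag{2.1}
\]
Put $\gamma=\min\{(a_i+1)/r_i\mid r_i\ne0\}$, with $\gamma=\infty$ if $|H|$ is
free. The first lemma reduces both theorems to the inequality $\gamma>1$.

\begin{stmt}{2.1. Lemma}
If $\gamma>1$, then $D$ is reduced, irreducible and log-terminal. If in addition
$X$ is non-singular, then $D$ is canonical and Gorenstein.
\end{stmt}
\begin{proof}
All $a_i-r_i$ exceed $-1$. So $|H|$ has no fixed components, $D=f_*L$ is reduced,
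and $B=\lceil\sum(a_i-r_i)E_i\rceil$ is effective and exceptional. By (2.1),
Theorem 1.1(i) applies to $f^*H+B-L$, whence $R^1f_*\OOO_Y(B-L)=0$. Therefore
$\OOO_X=f_*\OOO_Y(B)\to f_*\OOO_L(B)$ is onto. This map factors through
$\OOO_D\subset f_*\OOO_L\subset f_*\OOO_L(B)$, so $\OOO_D=f_*\OOO_L$ and $D$ is
normal. Being ample, $D$ is connected, hence irreducible.

Restricting (2.1) to $L$ gives $K_L=f^*K_D+\sum(a_i-r_i)E_i|_L$, so $D$ is
log-terminal. If $X$ is non-singular, then $D$ is Gorenstein and the $a_i-r_i$
are integers, hence non-negative.
\end{proof}

\begin{stmt}{2.2. Lemma}
Suppose $\gamma\le1$. Then there is a component $E=E_0$ with $a_0+1=\gamma r_0$
whose image $W=f(E)$ has the following properties:
\begin{itemize}
\item[(i)] $W$ is normal and lies in $\Bs|H|$;
\item[(ii)] $H^i(X,\III_W(t))=0$ for $i>0$ and $t>\gamma+2-n$;
\item[(iii)] $H^i(W,\OOO_W(t))=0$ for $i<\dim W$ and $t<0$.
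\end{itemize}
\end{stmt}
\begin{proof}
Take a small rational $\varepsilon>0$ and put
$c=\min\{(a_i+1-\varepsilon p_i)/r_i\mid r_i\ne0\}$. Then $0<c<\gamma$. The minimum
is attained at a single index, say $0$, and this index also attains the minimum
defining $\gamma$. As $r_0>0$, we have $W\subset\Bs|H|$.

In $G=\sum(a_i-cr_i-\varepsilon p_i)E_i$ the coefficient of $E$ is $-1$ and all
the others are larger. Thus $\lceil G\rceil=A-E$, where $A$ is effective and
exceptional, and neither $A$ nor $\Delta=\lceil G\rceil-G$ contains $E$. We have
\[
tf^*H+A-E\equiv K_Y+\Delta+N(t),\qquad
(tf^*H+A)|_E\equiv K_E+\Delta|_E+N(t)|_E,
\]
where
\[
N(t)=(t+n-2-c-\varepsilon)f^*H+cL+\varepsilon\Bigl(f^*H-\sum p_iE_i\Bigr).
\]
Since $\varepsilon$ is small, $N(t)$ is ample for every integer $t>\gamma+2-n$.
By 1.1(i) and the projection formula, $\OOO_Y(A-E)$ and $\OOO_E(A)$ have no higher
direct images under $f$. In particular the sequence
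\[
0\to f_*\OOO_Y(A-E)\to f_*\OOO_Y(A)\to f_*\OOO_E(A)\to0
\]
is exact. Its middle term is $\OOO_X$. Its first term consists of the functions
vanishing along $E$, so it is $\III_W$. Now (ii) follows from 1.1(i), because
$H^i(X,\III_W(t))=H^i(Y,tf^*H+A-E)$.

The sequence also shows that the inclusions
$\OOO_W\subset f_*\OOO_E\subset f_*\OOO_E(A)$ are equalities. Hence $W$ is normal,
and by the Leray spectral sequence the composition
\[
H^i(W,\OOO_W(t))\to H^i(E,tf^*H)\to H^i(E,tf^*H+A)
\]
is an isomorphism. For $t<0$ and $i<\dim W$ the middle group vanishes by 1.1(ii).
This proves (iii).
\end{proof}

\section*{3. A corollary from the vanishing theorems}
Suppose $\gamma\le1$ and take $W$ from Lemma 2.2. Put $m=\dim W$,
$p(t)=\chi(\OOO_W(t))$ and
\[
w_j=h^0(W,\omega_W(j))=h^m(W,\OOO_W(-j)).
\]
By 1.1(iii) and 2.2(ii), for $t>\gamma+2-n$ we have
\[
H^0(\OOO_X(t))\to H^0(\OOO_W(t))\text{ is onto},\qquad
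H^i(\OOO_W(t))=0\text{ for }i>0. \tag{3.1}
\]

\begin{stmt}{3.1. Proposition}
If $n\ge4$, then one of the following holds:
\begin{itemize}
\item[(i)] $m=n-1$, and $w_{n-3}\ne0$ or $w_{n-2}\ne0$;
\item[(ii)] $m=n-2$, $\gamma=1$ and $w_{n-3}\ge2$.
\end{itemize}
\end{stmt}
\begin{proof}
We may use (3.1) with $t=0$ and $t=1$. It gives $p(0)=1$, and $p(1)=0$ because
$W\subset\Bs|H|$. By 2.2(iii), $p(-j)=(-1)^mw_j$ for $j>0$. So Lemma 1.2 becomes
\[
H^m\cdot W+m=\sum_{j=1}^{m-1}(-1)^{m-1-j}\binom m{j+1}w_j. \tag{3.2}
\]
The left side is positive, so $w_j\ne0$ for some $j$ with $1\le j\le m-1$.
By (3.1), every such $j$ satisfies $j\ge n-2-\gamma\ge n-3$. If $m=n-1$, this is
case (i). Otherwise $m=n-2$, $j=n-3$ and $\gamma=1$, and (3.2) reads
$w_{n-3}=H^m\cdot W+m\ge2$.
\end{proof}

In case (ii), formula (2.1) shows that the pair $(X,D)$ is log canonical, and that
$E$ is an exceptional divisor of discrepancy $-1$ with center $W$.

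\section*{4. Proof of Theorem 1}
Let $X$ be non-singular. By Corollary 1.3 the system $|H|$ is not empty, so
Sections 2 and 3 apply. Suppose $\gamma\le1$. We rule out both cases of
Proposition 3.1.

\begin{stmt}{4.1. Lemma}
If $m=n-1$, then $w_{n-3}=w_{n-2}=0$.
\end{stmt}
\begin{proof}
Since $W$ is a fixed component of $|H|$, we have $h^0(X,W)=1$. As $h^0(X,H)>1$,
it follows that $h^0(X,W-H)=0$. Consider the adjunction sequence
\[
0\to\OOO_X(tH)\to\OOO_X(W+tH)\to\omega_W(n-2+t)\to0.
\]
For $t=0$ and $t=-1$ the first map is bijective on global sections, and
$H^1(X,tH)=0$ by 1.1(iii). So the last sheaf has no non-zero sections.
\end{proof}

\begin{stmt}{4.2. Lemma}
If $m=n-2$ and $\gamma=1$, then $w_{n-3}\le1$.
\end{stmt}
\begin{proof}
Let $U$ be the non-singular locus of $W$, and let $\NNN$ be its normal bundle in
$X$, which has rank two. Then
\[
\MMM:=\omega_W(n-3)|_U\simeq\det\NNN\otimes\OOO_U(-1).
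\]
The divisor $D$ is singular along $W$, since otherwise $E$ would have non-negative
discrepancy for $(X,D)$. So the equation $s\in H^0(X,H)$ of $D$ has a well defined
quadratic part $q\in H^0(U,\operatorname{Sym}^2\NNN^*\otimes\OOO_U(1))$. The
discriminant $\delta$ of $q$ is a section of
\[
(\det\NNN^*)^{\otimes2}\otimes\OOO_U(2)\simeq\MMM^{-2}.
\]

We check that $\delta\ne0$. Otherwise $s\in(y^2)+(x,y)^3$ for suitable regular
parameters $x,y$ of $X$ at the generic point of $W$. Blow up with weights $2$ for
$x$ and $3$ for $y$. The exceptional divisor has discrepancy $4$ over $X$, and $s$
vanishes along it to order at least $6$. This is impossible, as $(X,D)$ is log
canonical.

For $\sigma\in H^0(U,\MMM)$ the product $\sigma^2\delta$ is a regular function on
$U$. It is constant, because $W$ is normal and projective. Hence the ratio of two
non-zero sections of $\MMM$ has constant square, and so is constant. Thus
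$h^0(U,\MMM)\le1$. Since $\omega_W$ is torsion-free, $w_{n-3}\le1$.
\end{proof}

These two lemmas contradict Proposition 3.1. Therefore $\gamma>1$, and Theorem 1
follows from Lemma 2.1. \qed

\section*{5. Proof of Theorem 2}
Now $X$ may be singular along $W$, so there is no normal bundle to work with.
Following the idea of \cite[Lemma 4.2]{Pr}, we use instead adjunction to a divisor
lying over $W$. The following standard facts are needed only in this section.

\begin{stmt}{5.1. Theorem \cite[\S 4.1]{Ko}}
Let $S$ be a reduced divisor on a normal variety $Z$, with normalization $S'$.
Let $B\ge0$ be a $\QQ$-divisor having no common component with $S$, such that
$K_Z+S+B$ is $\QQ$-Cartier. Then $(K_Z+S+B)|_{S'}\sim_{\QQ}K_{S'}+B'$ for a
canonically defined $\QQ$-divisor $B'\ge0$, the different. If $(Z,S+B)$ is log
canonical, then so is $(S',B')$. If $(S',B')$ is klt, then $(Z,S+B)$ is plt near
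$S$.
\end{stmt}

Let $X$ be as in Theorem 2, so that $n\ge3$, and suppose $\gamma\le1$. There are no
fixed components, so $D$ is reduced and $m\le n-2$. For $n\ge4$ we are in case (ii)
of Proposition 3.1. The same conclusion holds for $n=3$. Indeed, (3.1) gives
$p(1)=0$, so $W$ is a curve and $H\cdot W=p(1)-p(0)=w_0-1$. Thus $w_0\ge2$, and then
(3.1) forces $\gamma=1$.

Let $D'$ be the normalization of $D$ and $B$ the different on it, so that $(D',B)$
is log canonical and $K_{D'}+B\equiv(3-n)H|_{D'}$. The pair $(X,D)$ is not plt at
the generic point of $W$. By Theorem 5.1, $(D',B)$ fails to be klt at some point
over it. Such a point has codimension one in $D'$, so $B$ has a component $V$ of
coefficient $1$ which maps finitely onto $W$. On the normalization $V'$ of $V$, a
second use of Theorem 5.1 gives
\[
K_{V'}+(n-3)H|_{V'}+B'\equiv0,\qquad B'\ge0.
\]
Thus the Weil divisor $K_{V'}+(n-3)H|_{V'}$ has non-positive degree with respect to
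the ample divisor $H|_{V'}$, and its space of sections has dimension at most one.
Pull-back of top-degree forms by the finite morphism of normal varieties $V'\to W$
embeds $H^0(W,\omega_W(n-3))$ in this space. This contradicts $w_{n-3}\ge2$.
Therefore $\gamma>1$, and Theorem 2 follows from Lemma 2.1. \qed

\end{document}
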